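# Simply Homogeneous Real Hypersurfaces in $\mathbb C^3$: A Short Proof of the Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification, due to Loboda and to Doubrov, Merker and The, of the homogeneous Levi nondegenerate hypersurfaces in $\mathbb C^3$ whose symmetry algebra is 5-dimensional. We prove that the list is complete, that every member has exactly five symmetries, and that the members are pairwise inequivalent. The proof uses no lists of Lie algebras, of affinely homogeneous surfaces or of multiply transitive hypersurfaces, and it does not compute the Chern–Moser curvature.

**Keywords:** homogeneous hypersurface, Levi form, Lie algebra, contact Hamiltonian, tube, commutative algebra.

**Contents**

Introduction

1. Definitions and earlier approaches to the problem
2. Statements of the classification theorems
3. Scheme of the proof
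4. Homogeneous surfaces for the four blocks of algebras
5. Simply homogeneous tubes
6. The exceptional surface and final conclusions

Appendix. Symmetries of the listed hypersurfaces

References

## Introduction

É. Cartan [1] found all locally homogeneous real hypersurfaces in $\mathbb C^2$. In $\mathbb C^3$ the problem falls into three parts. Fels and Kaup [2] settled the Levi degenerate case. Doubrov, Medvedev and The [3] completed the nondegenerate case with more than five symmetries. The remaining hypersurfaces have exactly five symmetries and are called simply homogeneous.

Their classification is the main result of Loboda's paper [4], which concludes a series of works including [5, 6]. It was obtained by realizing the 67 types of 5-dimensional Lie algebras in Mubarakzyanov's list [7] by holomorphic vector fields. Doubrov, Merker and The [8] then gave an independent proof and corrected the answer. Theirs is the simplest earlier proof known to us.

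Much of the work in both proofs goes into deciding whether an orbit of a 5-dimensional algebra has a sixth symmetry. We decide this mainly by two elementary observations.

The first is that a holomorphic field is a symmetry exactly when its contact Hamiltonian is real. Under a simple condition, the product of a real Hamiltonian with $|\varphi|^2$, for $\varphi$ holomorphic, is again a Hamiltonian. This produces a symmetry with a zero (Lemma 1), and it reduces all solvable algebras to tubes and one hyperquadric.

The second is that, for the tubes that arise, the existence of non-affine symmetries is a question about a pencil of $3\times3$ matrices (Lemma 4). The resulting condition on the pencil is strong enough to yield the six families of tubes directly.

## 1. Definitions and earlier approaches to the problem

All hypersurfaces are real-analytic, and all equivalences are local. We write $z_j=x_j+iy_j$, and sometimes $z_3=w=u+iv$.

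***Definition 1.*** The *symmetry algebra* $\mathfrak g(M)$ of a germ $(M,p)$ is the real Lie algebra of germs of holomorphic vector fields $X$ such that $X+\overline X$ is tangent to $M$. The germ is *homogeneous* if these real fields span $T_pM$. It is *simply homogeneous* if moreover $\dim\mathfrak g(M)=\dim M$, that is, if no nonzero symmetry vanishes at $p$.

***Definition 2.*** The *tube* over a hypersurface $S\subset\mathbb R^n$ is $M_S=\mathbb R^n+iS$. We write $\mathfrak{aff}(S)$ for the algebra of affine fields tangent to $S$. If it is transitive on $S$, then $S$ is *affinely homogeneous*.

A tube is Levi nondegenerate exactly when the second fundamental form of its base is nondegenerate. We then call the base *nondegenerate*.

Besides textbook Lie theory, we quote two classical results.

**Fact A** (Chern–Moser [10]). The symmetry algebra of a Levi nondegenerate germ is finite-dimensional.

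**Fact B** (Maschke–Pick–Berwald; see [11, Ch. II]). A nondegenerate surface in $\mathbb R^3$ whose affine cubic form vanishes identically lies on a quadric.

Our plan is that of [8]. We work with a pair of conjugate subalgebras of the complexified symmetry algebra, and divide the problem according to whether there is a 3-dimensional abelian ideal. Such ideals were used earlier in [2] and [5]. Lemma 3 and the conclusions of Section 4 have counterparts in [8].

The difference lies in how the plan is carried out. The proof in [8] develops a formula for the quartic curvature tensor and quotes symmetry bounds for its root types. It takes candidate tubes from the affine classification [9] and sifts them through [3]. The remaining cases are settled by computing symmetries of differential equations or by power series. None of these steps is needed here.

## 2. Statements of the classification theorems

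**THEOREM 2.1.** *A simply homogeneous Levi nondegenerate hypersurface in $\mathbb C^3$ is equivalent either to a tube over an affinely homogeneous surface or to*
$$v=|y_2-wy_1|^2,\qquad v>0. \tag{2.1}$$

**THEOREM 2.2.** *A Levi nondegenerate hypersurface in $\mathbb C^3$ is simply homogeneous if and only if it is equivalent to a hypersurface of Table 1. Two members of row 1 are equivalent exactly when their triples $(\alpha:\beta:-1)\in\mathbb{RP}^2$ differ by a permutation. There are no other equivalences between members of the table.*

| N | Equation | Restrictions |
|---|---|---|
| 1 | $y_3=y_1^\alpha y_2^\beta$ | $\alpha\beta\ne0$; $\alpha+\beta\ne1$; $(\alpha,\beta)\ne(1,1),(1,-1),(-1,1)$ |
| 2 | $y_3=(y_1^2+y_2^2)^\alpha e^{\beta\arg(y_1+iy_2)}$ | $\alpha\ne\frac12$; $\beta\ge0$; $(\alpha,\beta)\ne(0,0),(1,0)$ |
| 3 | $y_3=y_1(\alpha\ln y_1+\ln y_2)$ | $\alpha\ne-1$ |
| 4 | $(y_3-y_1y_2+\frac13y_1^3)^2=\alpha(y_2-\frac12y_1^2)^3$ | $\alpha\ne0,-\frac89$ |
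| 5 | $y_1y_3=y_2^2\pm y_1^\alpha$ | $\alpha\ne0,1,2$ |
| 6 | $y_1y_3=y_2^2\pm y_1^2\ln y_1$ | |
| 7 | $v=\lvert y_2-wy_1\rvert^2$ | |

**Table 1.** The parameters are real. Germs are taken where the arguments of logarithms and real powers are positive, where $y_2\ne\frac12y_1^2$ in row 4, and where $v>0$ in row 7.

**Remark 1.** These are Theorems 2.4 and 2.5 of [4], in the corrected form of [8, Theorem 1.1]. The arXiv version of [4] omits $\alpha=0$ in row 3. It also includes the surfaces $v(1\pm x_2y_2)=y_1y_2$, which are shown in [8] not to be homogeneous. As in [4], adjoining the lists of [2] and [3] to Table 1 gives all homogeneous hypersurfaces in $\mathbb C^3$.

**Remark 2.** The form (2.1) is taken from [8]. The map $(z_1,z_2,w)\mapsto(w,-z_1,z_2-wz_1)$ carries it to the surface $(v-x_2y_1)^2+y_1^2y_2^2=y_1$ of [4, 6].

## 3. Scheme of the proof

In Sections 3 and 4, the hypersurface $M=\{\rho=0\}\subset\mathbb C^3$ is Levi nondegenerate and simply homogeneous at $p$, and $\mathfrak g=\mathfrak g(M)$.

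### 3.1. Contact Hamiltonians

For a holomorphic vector field $X$ put
$$h_X=i(X\rho)|_M .$$
Then $X\in\mathfrak g$ if and only if $h_X$ is real. Also $h_{\varphi X}=\varphi h_X$ for every holomorphic function $\varphi$.

The map $X\mapsto h_X$ is injective. Indeed, if $h_X=0$, then $X$ is a $(1,0)$-field tangent to $M$. Since $X$ is holomorphic, its brackets with tangent $(0,1)$-fields have type $(0,1)$. So $X$ lies in the Levi kernel and vanishes.

Hence $\mathfrak g_{\mathbb C}=\mathfrak g\oplus i\mathfrak g$ is a 5-dimensional complex algebra of holomorphic fields. Its conjugation $X\mapsto X^*$ satisfies $h_{X^*}=\overline{h_X}$. It is transitive on a neighbourhood of $p$ in $\mathbb C^3$, so the stabilizer
$$\mathfrak e=\{X\in\mathfrak g_{\mathbb C}:X(p)=0\}$$
is 2-dimensional. Simple homogeneity gives $\mathfrak e\cap\mathfrak e^*=0$. Therefore the functional $\theta(X)=h_X(p)$ has kernel $\mathfrak e\oplus\mathfrak e^*$.

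We record four standard properties.

**(P1)** *The form $\theta([X,Y])$ is nondegenerate on $\ker\theta$. Consequently $\ker\theta$ is not a subalgebra and contains no nonzero ideal, and abelian subalgebras of $\mathfrak g_{\mathbb C}$ have dimension at most 3.*

Indeed, symmetries preserve the contact form $\vartheta=i\partial\rho|_M$ up to a factor. So if the real fields $X,Y$ are symmetries annihilated by $\vartheta$ at $p$, then $X\vartheta(Y)=-Y\vartheta(X)=\vartheta([X,Y])$ at $p$. This gives $d\vartheta(X,Y)=\vartheta([X,Y])$ at $p$.

**(P2)** *If $\mathfrak n\subsetneq\mathfrak g$ is a subalgebra, then $\mathfrak e\not\subset\mathfrak n_{\mathbb C}$. In particular, $\mathfrak n_{\mathbb C}$ is transitive near $p$ if $\dim\mathfrak n=4$.*

Otherwise $\mathfrak n_{\mathbb C}=\mathfrak e\oplus\mathfrak e^*$, contrary to (P1).

**(P3)** *The stabilizers of a transitive algebra at nearby points are conjugate. Hence the values of any of its ideals span a space of constant dimension.*

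**(P4)** *A transitive local action is determined by the algebra and one stabilizer.* So if a complex group with algebra $\mathfrak g_{\mathbb C}$ acts transitively on a manifold $\Omega$, with stabilizers conjugate to $\mathfrak e$, then $M$ is equivalent to a piece of a $\mathfrak g$-orbit in $\Omega$.

### 3.2. A source of additional symmetries

**LEMMA 1.** *Let $0\ne Z\in\mathfrak g$. Suppose that a function $\varphi$ and a field $W$, both holomorphic near $p$, satisfy $\bar\varphi\,h_Z=h_W$. Then $\varphi$ is constant.*

*Proof.* Put $c=\varphi(p)$ and $Y=(\varphi-c)(W-\bar cZ)$. Then
$$h_Y=|\varphi-c|^2h_Z$$
is real, so $Y$ is a symmetry. It vanishes at $p$, so $Y=0$. Since $h_Z\not\equiv0$, we get $\varphi=c$ on $M$, and hence everywhere. $\Box$

**LEMMA 2.** *Let $\mathfrak n\subset\mathfrak g$ be a subalgebra of dimension at least 4. Let $\mathfrak p$ be a 2-dimensional ideal of $\mathfrak n_{\mathbb C}$ that contains a nonzero $Z\in\mathfrak g$. Then $\mathfrak p\cap\mathfrak e=0$.*

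*Proof.* Suppose $0\ne X\in\mathfrak p\cap\mathfrak e$. Since $Z(p)\neq0$, the fields $X,Z$ form a basis of $\mathfrak p$. By (P2) and (P3), their values span a line at every point near $p$. So $X=\varphi Z$ with $\varphi$ holomorphic and nonconstant. But then $\bar\varphi h_Z=h_{X^*}$, contrary to Lemma 1. $\Box$

**LEMMA 3.** *The algebra $\mathfrak g_{\mathbb C}$ has at most one 3-dimensional abelian ideal, and such an ideal is invariant under conjugation.*

*Proof.* Suppose that $\mathfrak a_1\ne\mathfrak a_2$ are two such ideals, and that $\mathfrak m=\mathfrak a_1+\mathfrak a_2$ is invariant under conjugation. The intersection $\mathfrak a_1\cap\mathfrak a_2$ is central in $\mathfrak m$ and contains $[\mathfrak m,\mathfrak m]$. If $\dim\mathfrak m=5$, this intersection is a line. If $\dim\mathfrak m=4$, it has codimension 2 in $\mathfrak m$, so $[\mathfrak m,\mathfrak m]$ is spanned by one bracket. By (P1), $\mathfrak m$ is not abelian. In both cases, therefore, $[\mathfrak m,\mathfrak m]=\mathbb CZ$ with $0\ne Z\in\mathfrak g$.

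Every plane in $\mathfrak m$ through $Z$ is then an ideal of $\mathfrak m$. Lemma 2 gives $\mathfrak m\cap\mathfrak e=0$, which is impossible by dimension.

Applying this to $\mathfrak a_2=\mathfrak a_1^*$ shows that every 3-dimensional abelian ideal is invariant under conjugation. The argument then applies to any two of them. $\Box$

### 3.3. Four blocks of Lie algebras

**Proposition 3.1.** *The algebra $\mathfrak g$ belongs to one of the following blocks.*

I. *It has a 3-dimensional abelian ideal.*

II. *$\mathfrak g=\mathfrak t\ltimes\mathfrak k$, where $\mathfrak k=V\oplus\mathbb RZ$ is the 3-dimensional Heisenberg algebra with centre $\mathbb RZ$, and $\mathfrak t=\langle D,J\rangle$ is abelian. Here $\mathfrak t$ preserves $V$, with $D|_V$ the identity and $J|_V$ not scalar.*

III. *$\mathfrak g=\mathfrak s\oplus\mathfrak r$, where $\mathfrak s=\mathfrak{su}(2)$ or $\mathfrak{su}(1,1)$, and $\mathfrak r$ is 2-dimensional and nonabelian.*

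IV. *$\mathfrak g=\mathfrak{sl}(2,\mathbb R)\ltimes\mathbb R^2$.*

*Proof.* If $\mathfrak g$ is not solvable, it has a 3-dimensional simple Levi factor and a 2-dimensional radical $\mathfrak r$. If the factor acts nontrivially on $\mathfrak r$, the action is irreducible, $\mathfrak r$ is abelian, and we get IV. A trivial action gives III, because a 2-dimensional centre would meet $\ker\theta$.

Let $\mathfrak g$ be solvable, and let $\mathfrak a$ be a maximal abelian ideal of $\mathfrak g_{\mathbb C}$. It equals its centralizer, since otherwise Lie's theorem would enlarge it. So $\mathfrak g_{\mathbb C}/\mathfrak a$ acts faithfully on $\mathfrak a$ by triangular matrices. Together with (P1), this gives $\dim\mathfrak a=2$ or $3$. If $\dim\mathfrak a=3$, Lemma 3 gives I.

If $\dim\mathfrak a=2$, the quotient is the full algebra $\mathfrak b$ of triangular $2\times2$ matrices. The centralizer of an element acting on $\mathfrak a$ as the identity is a complement to $\mathfrak a$. Thus $\mathfrak g_{\mathbb C}=\mathfrak b\ltimes\mathbb C^2$. It follows that $\mathfrak k=[\mathfrak g,\mathfrak g]$ is a Heisenberg algebra, with centre $\mathbb RZ$ say, and that $\mathfrak g_{\mathbb C}$ acts on $\mathfrak k_{\mathbb C}/\mathbb CZ$ by all matrices diagonal in a suitable basis.

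Some $D\in\mathfrak g$ therefore acts on $\mathfrak k/\mathbb RZ$ as the identity, and $\operatorname{ad}D$ has eigenvalues $0,0,1,1,2$. Taking for $\mathfrak t$ and $V$ its generalized eigenspaces for $0$ and $1$, we obtain II. $\Box$

## 4. Homogeneous surfaces for the four blocks of algebras

### 4.1. Block I: an abelian ideal

**Proposition 4.1.** *If $\mathfrak g$ has a 3-dimensional abelian ideal $\mathfrak a$, then $M$ is equivalent to a tube $M_S$ with $\mathfrak{aff}(S)$ two-dimensional and transitive.*

*Proof.* It suffices to prove that $\mathfrak a_{\mathbb C}\cap\mathfrak e=0$. A basis of $\mathfrak a$ can then be straightened to $\partial_{z_1},\partial_{z_2},\partial_{z_3}$, so that $M=M_S$. Since $\mathfrak a$ is an ideal, all fields in $\mathfrak g$ are affine with real linear part. Their imaginary parts identify $\mathfrak g/\mathfrak a$ with $\mathfrak{aff}(S)$.

Suppose instead that $\mathfrak e=\langle X,Y\rangle$ with $X\in\mathfrak a_{\mathbb C}$. By (P1), $\mathfrak a_{\mathbb C}\cap\ker\theta=\langle X,X^*\rangle$. Hence $Y,Y^*$ form a basis modulo $\mathfrak a_{\mathbb C}$, and $[Y,X]=\lambda X$ for some $\lambda$.

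The ideal generated by $X$ is not a line, by (P1). It is not a plane, by Lemma 2, since every plane in $\mathfrak a_{\mathbb C}$ contains a nonzero real vector. So $X$ generates $\mathfrak a_{\mathbb C}$.

*First case: $\mathfrak g/\mathfrak a$ is abelian.* The $\lambda$-eigenspace of $\operatorname{ad}Y$ in $\mathfrak a_{\mathbb C}$ is an ideal containing $X$, so it is all of $\mathfrak a_{\mathbb C}$. Then $[Y,X^*]=\lambda X^*$, $[X,X^*]=0$ and $[Y^*,X^*]\in\mathfrak e^*$. Thus $X^*$ is in the kernel of the form in (P1), a contradiction.

*Second case: $\mathfrak g/\mathfrak a$ is not abelian.* Take a real basis $H,N$ of $\mathfrak g/\mathfrak a$ with $[H,N]=N$, and regard $H,N$ as operators on $\mathfrak a_{\mathbb C}$. The operator $N$ is nilpotent. After scaling, $Y$ acts as $H+cN$ with $c\notin\mathbb R$.

Since $He^{cN}=e^{cN}(H+cN)$, the vector $X_0=e^{cN}X$ satisfies $HX_0=\lambda X_0$. It also generates $\mathfrak a_{\mathbb C}$. So $X_0$, $X_1=NX_0$, $X_2=N^2X_0$ form a basis of eigenvectors of $H$, with eigenvalues $\lambda,\lambda+1,\lambda+2$. The trace of $H$ is real, so $\lambda$ is real, and after scaling all $X_j$ lie in $\mathfrak a$.

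The family of lines $\mathbb Ce^{tN}X_0$, $t\in\mathbb C$, is invariant under the adjoint group and contains $\mathbb CX$. By (P3),
$$X_0+tX_1+\tfrac12t^2X_2=0 \tag{4.1}$$
near $p$, where now $t$ is a holomorphic function with $t(p)=-c\notin\mathbb R$. Pass to Hamiltonians in (4.1), take imaginary parts, and divide by $\operatorname{Im}t$. We get $h_{X_1}+(\operatorname{Re}t)h_{X_2}=0$, that is,
$$\bar t\,h_{X_2}=h_W,\qquad W=-2X_1-tX_2 .$$
By Lemma 1, $t$ is constant. Then (4.1) contradicts the independence of the $X_j$. $\Box$

### 4.2. Block II: a Heisenberg ideal

**Proposition 4.2.** *Block II does not occur.*

*Proof.* Every plane in $\mathfrak k_{\mathbb C}$ through $Z$ is an ideal of $\mathbb CD+\mathfrak k_{\mathbb C}$. By Lemma 2, $\mathfrak e\cap\mathfrak k_{\mathbb C}=0$. So $\mathfrak e$ is abelian and contains an element of $D+\mathfrak k_{\mathbb C}$. Since $\operatorname{ad}D$ has eigenvalues $1,1,2$ on $\mathfrak k_{\mathbb C}$, this element is conjugate to $D$. Hence $\mathfrak e$ is conjugate to the centralizer $\mathfrak t_{\mathbb C}$ of $D$.

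Let $\omega$ be an area form on $V$, and let $z=x+iy\in V_{\mathbb C}$. The transformations
$$(z,w)\mapsto\bigl(Az+a,\ (\det A)w+\omega(a,Az)+c\bigr),\qquad A\in\exp(\mathfrak t|_V),\ a\in V,\ c\in\mathbb R,$$
form a group with algebra $\mathfrak g$. Its complexification is transitive on $\mathbb C^3$, with stabilizer $\mathfrak t_{\mathbb C}$ at the origin. By (P4), we may take $M$ to lie in an orbit of the real group.

The functions $r=v-\omega(x,y)$ and $q=\omega(y,Jy)\not\equiv0$ are both multiplied by $\det A$. So $c_1r+c_2q=0$ on $M$ for some real $(c_1,c_2)\ne0$. If $c_1=0$, then $M$ lies in a union of real hyperplanes and is Levi flat. Otherwise $M$ is the graph of a real quadratic form in $z$. It is then equivalent to $v=|z_1|^2\pm|z_2|^2$, which is not simply homogeneous. $\Box$

### 4.3. Block III: decomposable nonsolvable algebras

The role of the inclusion $\mathfrak r\subset\mathfrak{sl}(2,\mathbb R)$ for this block was noticed in [4, §3.3.5].

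**Proposition 4.3.** *Block III does not occur.*

*Proof. First case: $\mathfrak e=\langle X,Y\rangle$ with $X\in\mathfrak s_{\mathbb C}$.* The $\mathfrak r_{\mathbb C}$-component $U$ of $Y$ is nonzero by (P2), and it commutes with $\mathfrak e$. If $U\in\mathfrak e$, then the ideal $\mathfrak r_{\mathbb C}=\langle U,U^*\rangle$ lies in $\ker\theta$, contrary to (P1). So $U\notin\mathfrak e$.

Identify a neighbourhood of $p$ with the local coset space $G_{\mathbb C}/\exp\mathfrak e$, where $G_{\mathbb C}$ has algebra $\mathfrak g_{\mathbb C}$. Right multiplication by $\exp tU$ defines a nonzero holomorphic field commuting with $\mathfrak g$. Some nonzero complex multiple of it has real part tangent to $M$ at $p$, and hence everywhere by homogeneity. This multiple is a central element of $\mathfrak g$. But $\mathfrak g$ has trivial centre.

*Second case: $\mathfrak e\cap\mathfrak s_{\mathbb C}=0$.* Identify a neighbourhood of $p$ with an open subset of $SL(2,\mathbb C)$, so that $\mathfrak s$ generates left multiplication by $K=SU(2)$ or $SU(1,1)$. The algebra $\mathfrak r$ commutes with $\mathfrak s_{\mathbb C}$, so it generates right multiplications. Any nonzero pair in $\mathfrak{sl}(2,\mathbb C)$ with $[H,N]=2N$ is conjugate to the standard one. After a right translation we may therefore assume $\mathfrak r\subset\mathfrak{sl}(2,\mathbb R)$.

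The cosets $K\gamma$ are the fibres of the map
$$\gamma\mapsto\bar\gamma^{T}\operatorname{diag}(1,\pm1)\,\gamma$$
into Hermitian matrices. The group $SL(2,\mathbb R)$ fixes the skew-symmetric imaginary part of such a matrix. It acts on the symmetric real part with stabilizers of positive dimension. So all orbits of $K\times SL(2,\mathbb R)$ have dimension at most 5. Then $M$ is open in one of them and has six independent symmetries, a contradiction. $\Box$

### 4.4. Block IV: the equiaffine algebra

**Proposition 4.4.** *If $\mathfrak g=\mathfrak{sl}(2,\mathbb R)\ltimes\mathbb R^2$, then $M$ is equivalent to (2.1).*

*Proof.* Regard $\mathfrak g_{\mathbb C}$ as an algebra of affine fields on $\mathbb C^2$. By Lemma 2, $\mathfrak e$ contains no translations, so it projects onto a Borel subalgebra of $\mathfrak{sl}(2,\mathbb C)$. Write $\mathfrak e=\langle H,N\rangle$ with $[H,N]=2N$. The linear part of $H$ is invertible, so $H$ has a zero. The field $N$ vanishes there too, because $\operatorname{ad}H$ has eigenvalues $\pm1$ on translations. Thus $\mathfrak e$ is the stabilizer of a point together with a direction.

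By (P4), $M$ lies in an orbit of $SL(2,\mathbb R)\ltimes\mathbb R^2$ in $\mathbb C^2\times\mathbb{CP}^1$. The invariant hypersurface $\mathbb C^2\times\mathbb{RP}^1$ is Levi flat. So on $M$ the direction is $d=(1,w)$ with $v\ne0$. Consider the function
$$\Phi=\frac{2i\,|\det(d,y)|^2}{\det(\bar d,d)}=\frac{|y_2-wy_1|^2}{v}.$$
A real affine map multiplies $\Phi$ by its determinant. Hence $\Phi$ is constant on $M$. The constant is nonzero, since $\{\Phi=0\}=\{y=0\}$ has dimension 4. A real linear map makes it equal to 1. $\Box$

Propositions 3.1 and 4.1–4.4 prove Theorem 2.1.

## 5. Simply homogeneous tubes

### 5.1. Symmetries of a tube

In this section $\partial_j=\partial/\partial y_j$. Let $S\subset\mathbb R^n$ be nondegenerate, and let $\mathfrak h=\mathfrak{aff}(S)$. No nonzero constant field is tangent to $S$, so $\mathfrak h$ maps bijectively onto its space $\mathfrak l$ of linear parts. The *prolongation* $\mathfrak l^{(1)}$ is the space of symmetric bilinear maps $B:\mathbb R^n\times\mathbb R^n\to\mathbb R^n$ with $B(x,\cdot)\in\mathfrak l$ for all $x$.

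The next lemma is in the spirit of the treatment of tubes over cones in [2, §4].

**LEMMA 4.**

(a) *The affine symmetries of $M_S$ are the fields $(Az+a+ib)\partial_z$ with $a\in\mathbb R^n$ and $(Ay+b)\partial_y\in\mathfrak h$.*

(b) *If all symmetries are affine, then $\mathfrak l^{(1)}=0$, and $\mathfrak l_{\mathbb C}$ contains no matrix of rank one.*

(c) *Let $n=2$ or $3$, and let $\dim\mathfrak l=n-1$. If $\mathfrak l$ contains an invertible matrix and no matrix of rank one, then all symmetries are affine.*

*Proof.* A field $f(z)\partial_z$ is a symmetry exactly when $\operatorname{Im}f(x+iy)\in T_yS$ for all $x$ and all $y\in S$. If $f$ is affine, varying $x$ shows that its linear part is real. This gives (a).

(b) Given $B\in\mathfrak l^{(1)}$, let $(B(x,y)+b(x))\partial_y$ be the field in $\mathfrak h$ with linear part $B(x,\cdot)$. The map $b$ is linear, and
$$\operatorname{Im}\bigl(\tfrac12B(z,z)+ib(z)\bigr)=B(x,y)+b(x).$$
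So there is a symmetry with quadratic part $\frac12B(z,z)$, and hence $B=0$. If $\mathfrak l_{\mathbb C}$ contained a nonzero matrix $y\mapsto\ell(y)\xi$, then the real and imaginary parts of $\ell(x)\ell(y)\xi$ would lie in $\mathfrak l^{(1)}$.

(c) The affine symmetries form a solvable algebra. Since $\mathfrak l$ contains an invertible matrix, the translations lie in its derived algebra. By Lie's theorem and Fact A, they act nilpotently on $\mathfrak g(M_S)$. So every symmetry is polynomial.

If some symmetry is not affine, differentiation gives one of degree exactly 2. Its derivatives are affine symmetries, so by (a) there is a nonzero $B\in\mathfrak l^{(1)}$.

The map $x\mapsto B(x,\cdot)$ from $\mathbb R^n$ to $\mathfrak l$ has a nonzero kernel $L$. By symmetry of $B$, all matrices in its image vanish on $L$. The image is thus a proper subspace of $\mathfrak l$, and so is a line. But then $L$ is a hyperplane, and the image contains a matrix of rank one, a contradiction. $\Box$

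We also need to recognize when a transitive algebra is all of $\mathfrak{aff}(S)$. Put
$$P=y_2-\tfrac12y_1^2,\qquad R=y_3-y_1y_2+\tfrac13y_1^3 .$$
The *Cayley surface* $R=0$ is preserved by the fields
$$\partial_1+y_1\partial_2+y_2\partial_3,\qquad\partial_2+y_1\partial_3,\qquad y_1\partial_1+2y_2\partial_2+3y_3\partial_3. \tag{5.1}$$
Nondegenerate quadrics also have at least three affine symmetries. The following converse is known (see [9]), and we include its proof.

**LEMMA 5.** *Let $S\subset\mathbb R^3$ be nondegenerate and not a quadric. Let $\mathfrak h_0\subsetneq\mathfrak{aff}(S)$ be a transitive 2-dimensional subalgebra. Then $S$ is complex-affinely equivalent to the Cayley surface, and the fields of $\mathfrak h_0$ have no common zero.*

*Proof.* In complex affine coordinates centred at a point of $S$, its equation is
$$y_3=y_1y_2+c_1y_1^3+c_2y_2^3+O(4).$$
The mixed cubic terms have been removed by substitutions $y_j\mapsto y_j+k_jy_3$, and the remaining cubic is proportional to the affine cubic form. By homogeneity and Fact B, we may assume $c_1\neq0$.

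Some nonzero tangent affine field vanishes at the origin. In degrees 1 and 2, the tangency condition gives it the form
$$(\lambda_1y_1+k_1y_3)\partial_1+(\lambda_2y_2+k_2y_3)\partial_2+(\lambda_1+\lambda_2)y_3\partial_3 .$$
In degree 3 the condition reads
$$k_1y_1y_2^2+k_2y_1^2y_2+c_1(2\lambda_1-\lambda_2)y_1^3+c_2(2\lambda_2-\lambda_1)y_2^3=0 .$$
So the field is a multiple of $y_1\partial_1+2y_2\partial_2+3y_3\partial_3$, and $\dim\mathfrak{aff}(S)=3$. The equation of $S$ is weighted homogeneous, so it is $y_3=y_1y_2+c_1y_1^3$. This is the Cayley surface up to scaling.

Finally, the complexification of $\mathfrak h_0$ must meet the span of the first two fields (5.1). No nonzero field in that span has a zero. $\Box$

Call $S\subset\mathbb R^3$ *admissible* if it is nondegenerate, $\mathfrak h$ is 2-dimensional and transitive, and $M_S$ is simply homogeneous. All symmetries of such a tube are affine, so Lemma 4(b) applies to it. We now find all admissible surfaces.

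### 5.2. First case: the algebra $\mathfrak h$ is abelian

These surfaces come from commutative algebras with a trace form. For a general correspondence of this kind, see Hildebrand [12].

**Proposition 5.1.** *The admissible surfaces with abelian $\mathfrak h$ are, up to affine equivalence, those of rows 1, 2, 3 and 6. The affine equivalences among them are exactly the permutations in Theorem 2.2.*

*Proof. Reduction to algebras.* Let $S$ be admissible, and suppose that $\mathfrak l$ contains no invertible matrix. Then one weight of this commuting family is zero, so the family has a common null vector and a common null covector. Thus $\mathfrak l_{\mathbb C}$ is a pencil of $2\times2$ matrices. Such a pencil contains a matrix of rank one, contrary to Lemma 4(b).

So some field of $\mathfrak h$ has a unique zero, and by commutativity all its fields vanish there. Take this point as the origin, so that $\mathfrak h=\mathfrak l$. Let $\mathcal A$ be the commutative associative algebra generated by $\mathfrak l$ and the identity.

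Fix $y_0\in S$. The space $\mathcal Ay_0$ contains $S$, so it is $\mathbb R^3$. By commutativity, $a\mapsto ay_0$ is then a bijection $\mathcal A\to\mathbb R^3$. Under this identification $\mathfrak l=\ker\tau$ for a linear functional $\tau$, and
$$S=\exp(\ker\tau)=\{y\in\mathcal A:\tau(\log y)=0\}. \tag{5.2}$$

The second fundamental form of (5.2) at $1$ is $\tau(ab)$, restricted to $\ker\tau$. If $\tau(1)=0$, then $1$ is in its kernel. So we may normalize $\tau(1)=1$, and then $\mathcal A$ is the orthogonal sum of $\mathbb R1$ and $\ker\tau$. Thus $S$ is nondegenerate exactly when $\tau(ab)$ is nondegenerate on $\mathcal A$. The conditions on $\tau$ are therefore
$$\tau(1)=1,\qquad\ker\tau\text{ contains no nonzero ideal of }\mathcal A. \tag{5.3}$$
The construction is canonical, since $\mathfrak h$ is the full affine algebra and is transitive. So two admissible surfaces are affinely equivalent exactly when their pairs $(\mathcal A,\tau)$ are isomorphic.

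*The list.* Splitting $\mathcal A$ into local algebras gives five possibilities.

1. $\mathcal A=\mathbb R^3$. Here $\tau=(a_1,a_2,a_3)$, with all $a_j\ne0$ and $\sum a_j=1$. We get row 1 with $(\alpha:\beta:-1)=(a_1:a_2:a_3)$, subject to $\alpha\beta\ne0$ and $\alpha+\beta\ne1$. The automorphisms of $\mathcal A$ are the permutations.

2. $\mathcal A=\mathbb C\oplus\mathbb R$. Here $\tau(\zeta,r)=\operatorname{Re}(\kappa\zeta)+ar$, with $\kappa,a\ne0$ and $\operatorname{Re}\kappa+a=1$. We get row 2 with $2\alpha-i\beta=-\kappa/a$, subject to $(\alpha,\beta)\ne(0,0)$ and $\alpha\ne\frac12$. The only nontrivial automorphism changes the sign of $\beta$.

3. $\mathcal A=\mathbb R[t]/(t^2)\oplus\mathbb R$. Here $\tau(t,0)\ne0$, and $a=\tau(0,1)\ne0$ is an invariant. Rescale $t$ so that $\tau(t,0)=-a$. For $y=(y_1+y_3t,\,y_2)$, equation (5.2) is row 3 with $\alpha=1/a-1$.

4. $\mathcal A=\mathbb R[t]/(t^3)$. Here $\tau(t^2)\ne0$, and its sign is an invariant. Choose the generator $t$ so that $\tau(t)=0$ and $\tau(t^2)=\mp2$. For $y=y_1+y_2t+\frac12y_3t^2$, equation (5.2) is row 6.

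5. $\mathcal A=\mathbb R[s,t]/(s,t)^2$. Every line in $\langle s,t\rangle$ is an ideal, so (5.3) fails.

*Admissibility.* Conversely, let $(\mathcal A,\tau)$ satisfy (5.3). A multiplication operator of rank one spans an ideal, so $\ker\tau$ contains none. The plane $\ker\tau$ lies in none of the finitely many maximal ideals, so it contains an invertible element. By Lemmas 5 and 4(c), the surface (5.2) is admissible unless it is a quadric.

It remains to find the quadrics. Rows 3 and 6 are not algebraic. In rows 1 and 2, the coordinates $(y_1,y_2,y_3)$, respectively $(\zeta,\bar\zeta,y_3)$, are characters of the group $\exp\mathfrak l$. Distinct characters are linearly independent. So $S$ lies on a quadric exactly when two distinct monomials of degree at most 2 agree on $S$.

The difference of their exponents must be proportional to $(\alpha,\beta,-1)$, respectively $(\alpha-\frac i2\beta,\alpha+\frac i2\beta,-1)$. It therefore has three nonzero entries and a nonzero sum, so up to order it is $\pm(1,1,-1)$. This gives exactly the pairs $(1,1),(1,-1),(-1,1)$ in row 1, and $(1,0)$ in row 2. $\Box$

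### 5.3. Second case: the algebra $\mathfrak h$ is not abelian

**Proposition 5.2.** *The admissible surfaces with nonabelian $\mathfrak h$ are, up to affine equivalence, those of rows 4 and 5. They are pairwise affinely inequivalent.*

*Proof.* Let $S$ be admissible. Take a basis of $\mathfrak h$ with $[H,N]=-N$, so that the linear parts satisfy $H_0N_0-N_0H_0=N_0$. Then $N_0$ is nilpotent, and it has rank 2 by Lemma 4(b).

The matrix $H_0$ preserves the flag of kernels of the powers of $N_0$, and has real eigenvalues $\mu-1,\mu,\mu+1$. Since $H$ is determined modulo $N$, the number $\mu$ is an invariant of $S$.

Use the basis $e,N_0e,N_0^2e$, where $H_0e=(\mu-1)e$. After shifting $y_1$ and $y_2$,
$$N=b\,\partial_1+y_1\partial_2+y_2\partial_3 .$$
The relation $[H,N]=-N$ now gives
$$H=(\mu-1)y_1\partial_1+\mu y_2\partial_2+\bigl((\mu+1)y_3+c\bigr)\partial_3,\qquad(\mu-2)b=0 .$$

If $\mu=1$, then $y_1$ is constant on $S$, which is impossible. If $\mu=-1$, then
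$$B(x,y)=-x_1H_0y+x_2N_0y=(2x_1y_1,\ x_1y_2+x_2y_1,\ x_2y_2)$$
lies in $\mathfrak l^{(1)}$, contrary to Lemma 4(b). So $\mu\ne\pm1$, and a shift of $y_3$ makes $c=0$.

For the converse statements below, note that if $\mu\ne0,\pm1$, then every nonzero matrix in $\langle H_0,N_0\rangle$ is invertible or is a multiple of $N_0$. So Lemma 4(c) applies as soon as $\mathfrak{aff}(S)=\langle H,N\rangle$.

*Subcase $b\ne0$.* Here $\mu=2$, and a dilation makes $b=1$. We have $NP=NR=0$, $HP=2P$ and $HR=3R$. The invariant surface $P=0$ is a cylinder, so $P\ne0$ on $S$. Hence $S$ is given by $R^2=\alpha P^3$, which is row 4. The map $(y_1,y_3)\mapsto(-y_1,-y_3)$ interchanges its two branches.

Write the equation as $R=r(P)$. At $y_1=0$, the Hessian determinant of $y_3$ as a function of $y_1,y_2$ is
$$-1-r'r''=-1-\tfrac98\alpha .$$
So nondegeneracy means $\alpha\ne-\frac89$. The value $\alpha=0$ gives the Cayley surface. For all other $\alpha$, the polynomial $R^2-\alpha P^3$ has degree 6. It is irreducible, because $(y_1,P,R)$ are polynomial coordinates. Lemmas 5 and 4(c) show that these surfaces are admissible.

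An affine equivalence between two of them normalizes $\mathfrak h$. Up to constant factors, $P$ and $R$ are the only polynomials killed by $N$ with $H$-eigenvalues 2 and 3. So the equivalence multiplies them by constants. Their leading terms show that these constants are $k^2$ and $k^3$ for some $k$. Hence $\alpha$ is preserved.

*Subcase $b=0$.* Now $N$ has zeros, which distinguishes this subcase from the previous one. The field $N$ kills $y_1$ and $Q=2y_1y_3-y_2^2$, and $HQ=2\mu Q$. The plane $y_1=0$ is invariant, so after replacing $y$ by $-y$ if necessary, $y_1>0$ on $S$. Thus $S$ is given by
$$Q=ky_1^\alpha,\qquad\alpha=\frac{2\mu}{\mu-1}.$$
Here $k\ne0$, since $S$ is not a cone. Rescaling $y_2$ and $y_3$ gives row 5.

The values $\mu\ne\pm1$ correspond bijectively to $\alpha\ne1,2$, so $\alpha$ is an invariant. At $y_2=0$, the Hessian determinant of $y_3$ in row 5 is $\pm2(\alpha-1)(\alpha-2)y_1^{\alpha-4}$. So the surface is nondegenerate, and the sign $\pm$ is also an invariant.

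The value $\alpha=0$ gives a quadric. Conversely, a quadric containing $S$ is unique, so its equation is killed by the nilpotent operator $N$. It is therefore a combination of $1,y_1,y_1^2,Q$, which forces $\alpha\in\{0,1,2\}$. For all other $\alpha$, the surface is admissible by Lemmas 5 and 4(c). $\Box$

## 6. The exceptional surface and final conclusions

### 6.1. The symmetry algebra of the surface (2.1)

**Proposition 6.1.** *The hypersurface (2.1) is Levi nondegenerate, and its symmetry algebra is $\mathfrak{sl}(2,\mathbb R)\ltimes\mathbb R^2$.*

*Proof.* Put
$$\rho=(y_2-uy_1)^2+v^2y_1^2-v,\qquad M=\{\rho=0,\ v>0\}.$$
The group $SL(2,\mathbb R)\ltimes\mathbb R^2$ of Section 4.4 is transitive on the half-plane $v>0$. The stabilizer of $w=i$ is transitive on the fibre $y_1^2+y_2^2=1$. So $M$ is a single connected orbit. The algebra of this group is spanned by
$$\partial_{z_1},\quad\partial_{z_2},\quad z_1\partial_{z_2}+\partial_w,\quad z_1\partial_{z_1}-z_2\partial_{z_2}-2w\partial_w,\quad z_2\partial_{z_1}-w^2\partial_w. \tag{6.1}$$
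At $(0,i,i)$ the complex tangent plane is $dw=2\,dz_2$. The Levi form there is $\frac12(|z_1|^2+|z_2|^2)-2\operatorname{Im}(z_1\bar z_2)$, which is nondegenerate and indefinite.

Let $X$ be a symmetry of a germ of $M$.

*Step 1: $X$ is polynomial.* The first three fields (6.1) span the derived algebra of the solvable algebra spanned by the first four. By Lie's theorem and Fact A, they act nilpotently on $\mathfrak g(M)$. Hence $X$ is polynomial in $z_1,z_2$. In the polynomial coordinates $(z_1,z_2-wz_1,w)$ the third field is $\partial_w$, so $X$ is polynomial in $w$ as well.

*Step 2: reduction to $Xw=0$.* Let $\Sigma=\{v=0,\ y_2=uy_1\}$. Along $\Sigma$ we have $d\rho=-dv$. So $\{\rho=0\}=M\cup\Sigma$ is a smooth hypersurface in which $M$ is dense. By analytic continuation, $X$ is a symmetry of all of it.

At points of $\Sigma$ the complex tangent plane is $dw=0$, and the Levi form has rank 1. Thus $\Sigma$ is the Levi degenerate locus. The flow of $X$ therefore preserves $\Sigma$, together with the planes $dw=0$ along it. So the polynomial $c=Xw$ is real on $\Sigma$, and $\partial c/\partial z_1=\partial c/\partial z_2=0$ there. Since $\Sigma\supset\mathbb R^3$, it follows that $c$ is a real polynomial in $w$ alone.

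The fields $c(w)\partial_w$ obtained in this way form a finite-dimensional Lie algebra containing $w^2\partial_w$. Since $[w^2\partial_w,w^k\partial_w]=(k-2)w^{k+1}\partial_w$, we get $\deg c\le2$. After subtracting a real combination of the fields (6.1), we may assume $c=0$.

*Step 3: $X$ is a translation.* For each $w$ with $v>0$, the field $X$ is now a symmetry of the tube in $\mathbb C^2$ over the ellipse $|y_2-wy_1|^2=v$. The affine algebra of an ellipse is spanned by one rotation. By Lemma 4(a) and (c),
$$X=(A(w)z+a(w))\partial_z,$$
where $A(w)$ and $a(w)$ are real and $A(w)$ preserves the ellipse. Being holomorphic and real, $A$ and $a$ are constant. The forms $|y_2-wy_1|^2$ span all quadratic forms in $y$, and $A$ annihilates each of them. So $A=0$. $\Box$

### 6.2. Proof of Theorem 2.2

By Section 4, a simply homogeneous Levi nondegenerate hypersurface is equivalent to (2.1) or to a tube over an admissible surface. By Propositions 5.1 and 5.2, it therefore appears in Table 1. By the same propositions and Proposition 6.1, every member of the table is Levi nondegenerate and simply homogeneous.

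Row 7 is distinguished from the other rows by its nonsolvable symmetry algebra. By Lemma 3, a biholomorphism between two tubes of the table carries the ideal of real translations to the ideal of real translations. Its Jacobian matrix is then constant and real, so it induces an affine equivalence of the bases. Conversely, every affine equivalence of bases extends to the tubes. The affine equivalences were determined in Propositions 5.1 and 5.2. $\Box$

## Appendix. Symmetries of the listed hypersurfaces

In rows 1–6, the symmetry algebra consists of the real translations and the lifts, as in Lemma 4(a), of the span of the two fields below (compare [8, Table 1]). Here $\partial_j=\partial/\partial y_j$. In row 7 the symmetry algebra is spanned by (6.1).

| N | Basis of $\mathfrak{aff}(S)$ | Origin in Section 5 |
|---|---|---|
| 1 | $y_1\partial_1+\alpha y_3\partial_3,\quad y_2\partial_2+\beta y_3\partial_3$ | $\mathbb R^3$ |
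| 2 | $y_1\partial_1+y_2\partial_2+2\alpha y_3\partial_3,\quad y_1\partial_2-y_2\partial_1+\beta y_3\partial_3$ | $\mathbb C\oplus\mathbb R$ |
| 3 | $y_1\partial_1-\alpha y_2\partial_2+y_3\partial_3,\quad y_2\partial_2+y_1\partial_3$ | $\mathbb R[t]/(t^2)\oplus\mathbb R$ |
| 4 | $y_1\partial_1+2y_2\partial_2+3y_3\partial_3,\quad\partial_1+y_1\partial_2+y_2\partial_3$ | $b\ne0$ |
| 5 | $y_1\partial_1+\frac\alpha2y_2\partial_2+(\alpha-1)y_3\partial_3,\quad y_1\partial_2+2y_2\partial_3$ | $b=0$ |
| 6 | $y_1\partial_1+y_2\partial_2+(y_3\pm y_1)\partial_3,\quad y_1\partial_2+2y_2\partial_3$ | $\mathbb R[t]/(t^3)$ |
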